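# The Dirac–Coulomb flow on modulation and Wiener amalgam spaces: the exact range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapasso proved that the Dirac propagator is bounded on modulation spaces for potentials of at most quadratic growth and Sjöstrand regularity. We add finitely many Coulomb singularities of arbitrary subcritical strength, in any dimension $d\ge2$, and find the exact range of exponents for which the propagator remains bounded on weighted modulation and Wiener amalgam spaces. The main step is an $L^p$ estimate for an operator intertwining the massless Dirac–Coulomb and free Dirac operators. It also gives Strichartz estimates for the massless Dirac–Coulomb equation without loss of angular regularity.

## 1. Introduction

Let $d\ge2$ and $\kappa=(d-1)/2$. Let $\alpha_0,\dots,\alpha_d$ be Hermitian $n\times n$ matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}$, and put
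$$H_0=-i\alpha\cdot\nabla,\qquad H_\nu=H_0-\frac{\nu}{|x|},\qquad a_\nu=\frac12+\sqrt{\kappa^2-\nu^2}\qquad(|\nu|<\kappa).$$
The Fourier transform $\mathcal F$ is unitary, with phase $e^{-ix\cdot\xi}$, and $\|f\|_{\mathcal FL^p_s}=\|\langle\xi\rangle^s\hat f\|_p$.

Let $V_gf(x,\xi)$ be the short-time Fourier transform. For $1\le p,q\le\infty$ and $\mu,s\in\mathbb R$, the modulation and Wiener amalgam norms are
$$\|f\|_{M^{q,p}_{\mu,s}}=\Big\|\,\|\langle x\rangle^\mu\langle\xi\rangle^sV_gf\|_{L^q_x}\Big\|_{L^p_\xi},\qquad
\|f\|_{W^{p,q}_{s,\mu}}=\Big\|\,\|\langle x\rangle^\mu\langle\xi\rangle^sV_gf\|_{L^p_\xi}\Big\|_{L^q_x}.$$
Thus $(p,s)$ always refers to the frequency variable. We write $X$ for either space and $X_0$ for the closure of the Schwartz class in $X$.

### Previous results

- Kato and Naumkin [KN] treated smooth potentials. They proved that the Dirac propagator is bounded on $M^{p,p}$ for quadratic growth, and on all $M^{q,p}$ for linear growth.
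- Trapasso [Tr, Theorems 1.2 and 1.3] extended this to $Q+L+\sigma^{\mathrm w}$, where $Q$ is scalar and $\partial^2Q$, $\partial L$, $\sigma$ lie in the Sjöstrand class $M^{\infty,1}$. For $Q=L=0$ he also covered weights, amalgam spaces and time-dependent $\sigma$.
- Takizawa [Ta] obtained bounds for unbounded potentials on amalgam spaces: on $W^{p,q}_{s,\mu}$ for linear growth, and on $W^{p,q}_{0,\mu}$ for quadratic growth.

In these results all multiplicative potentials are continuous. The Coulomb potential has the same scaling as $H_0$ and cannot be treated as a bounded perturbation. I know of no result for it on these spaces when $p\ne2$. (For Sobolev spaces, bounds follow from comparisons between $|H_\nu|^s$ and $|H_0|^s$; see [Da, §2].)

Strichartz estimates for $H_\nu$ are known for $d=2,3$ with an $L^2$ average in the angular variable or a loss of angular derivatives [CSZ, Da]. For general data, [Da] assumes $|\nu|<\sqrt2/3$ and $|\nu|<\sqrt{15}/4$ respectively. Xiong, Yao and Zhang [XYZ] recently obtained $L^p$-bounded intertwiners and lossless Strichartz estimates for the scalar operator $\sqrt{-\Delta}+c/|x|$ on $\mathbb R^3$. They explicitly leave the Dirac problem open.

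### New results

On a compact time interval $I$ of positive length, consider
$$H(t)=H_C+m\alpha_0+Q(t,x)+L(t,x)+S(t),\qquad H_C=H_0-\sum_{j=1}^N\frac{\nu_j}{|x-c_j|}.$$
We make four assumptions.

- **(H1)** The centres $c_j$ are distinct and $0<|\nu_j|<\kappa$.
- **(H2)** $Q$ is real and scalar, and $L$ is Hermitian. Their $x$-derivatives of all orders are continuous on $I\times\mathbb R^d$. Those of order $\ge2$ for $Q$, and of order $\ge1$ for $L$, are bounded.
- **(H3)** $S(t)$ is a strongly continuous family of bounded operators on both $L^2$ and $X_0$.
- **(H4)** Either $Q=0$, or $X=W^{p,q}_{0,\mu}$. The second case includes $X=M^{p,p}$.

These cover the rough potentials of [Tr, Ta], whose unbounded part must be understood to be Hermitian. Indeed, by [Tr, Proposition 3.2] and its version in [Ta], such a potential is a smooth one as in (H2) plus a function in $M^{\infty,1}_{0,|s|}$. Multiplication by the latter satisfies (H3). So does $\sigma(t)^{\mathrm w}$ when $\sigma(t)$ is narrowly continuous in $M^{\infty,1}_{0,2(|\mu|+|s|)}$ [Tr, §2].

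We realize $H_C$, and in particular $H_\nu$, as the closure of the differential operator on
$$\mathcal D=\big\{f\in L^2\cap H^1_{\rm loc}(\mathbb R^d\setminus\{c_j\}):\ H_Cf\in L^2,\ |x-c_j|^{-1/2}f\in L^2\text{ for all }j\big\}.$$
This is the usual distinguished realization, selected by finite potential energy. Its self-adjointness is proved below, and the $L^2$ propagator $U(t,t')$ of $H(t)$ is constructed in §4.

**Theorem 1.** Assume (H1)–(H4), and consider the estimate
$$\|U(t,t')f\|_X\le C\|f\|_X\qquad(f\in C_c^\infty,\ t,t'\in I).\tag{1}$$

(a) If $N=0$, then (1) holds.

(b) If $N\ge1$, then (1) holds **if and only if**
$$1<p<\infty\quad\text{and}\quad\Big|s+\frac dp-\frac d2\Big|<\frac12+\sqrt{\frac{(d-1)^2}{4}-\max_j\nu_j^2}.$$

Whenever (1) holds, $U$ extends to a strongly continuous propagator on $X_0$.

Part (a) contains the earlier boundedness theorems listed above. Part (b) is the main result. For example, let $d=3$, $s=0$ and $\gamma=(1-\max_j\nu_j^2)^{1/2}$. Then the exact range is
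$$\frac3{2+\gamma}<p<\frac3{1-\gamma},\qquad 1\le q\le\infty .$$

The proof rests on the following theorem.

**Theorem 2.** For $|\nu|<\kappa$ there is a unitary operator $\Omega$ with $H_\nu=\Omega H_0\Omega^*$ and the following property. If $1<p<\infty$ and $|s+d/p-d/2|<a_\nu$, then $\Omega$ and $\Omega^*$ are bounded for each of the norms $\||x|^sf\|_p$ and $\||\xi|^s\hat f\|_p$.

**Corollary 3.** Let $0<|\nu|<\kappa$, $2\le q\le\infty$, $2\le p<\infty$, $\frac2q+\frac{d-1}p\le\frac{d-1}2$ and $s=\frac d2-\frac dp-\frac1q$. Then
$$\|e^{-itH_\nu}f\|_{L^q(\mathbb R;L^p(\mathbb R^d))}\lesssim\|f\|_{\dot H^s}$$
holds if and only if $d/2-d/p<a_\nu$.

**Sources of the method.** The diagonalization of $H_\nu$ in each angular channel is known [CS, DR]. Dereziński and Ruba [DR] express it through hypergeometric functions of the dilation generator. Intertwiners bounded on $L^p$ were used for scale-invariant operators in [MSZ], and [XYZ] sums the channels by a joint multiplier theorem on the cylinder, as we do. Freezing a smooth potential by Taylor's formula is used in [KN, Ta]. The new ingredients are the uniform estimate of Lemma 5, the passage from momentum space to $X$, and the obstructions in §5.

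## 2. An explicit matrix function

Fix $|\nu|<\kappa$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $k>|\nu|$ put
$$\gamma=\sqrt{k^2-\nu^2},\qquad a=\gamma+\tfrac12,\qquad A_\nu(\tau)=-\tau\sigma_3-k\sigma_2-\nu .$$
With $\operatorname{gd}y=\arctan\sinh y$, define the entire functions
$$J^\pm_\nu(\tau)=\int_{\mathbb R}(\cosh y)^{-a}\,e^{-\tau\operatorname{gd}y+(i\nu\pm\frac12)y}\,dy .$$
Then define a column vector and a $2\times2$ matrix by
$$v_\nu(\tau)=\frac{\Gamma(a+i\tau)}{2\sqrt\pi\,\Gamma(\gamma-i\nu)}\begin{pmatrix}J^+_\nu(\tau)\\[2pt]-i\frac{\gamma+i\nu}{k}J^-_\nu(\tau)\end{pmatrix},\qquad P_k=\big(v_\nu,\ \sigma_1v_{-\nu}\big).$$

**Lemma 4.**

1. $P_k$ is meromorphic, with at most simple poles, located in $i(a+\mathbb N_0)$. Both columns of its residue at $ia$ are nonzero. On closed substrips of $|\operatorname{Im}\tau|<a$ we have $\|P_k(\tau)\|\lesssim_k\langle\tau\rangle^{-\operatorname{Im}\tau}$.
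2. $P_k(\tau-\frac i2)\sigma_3=A_\nu(\tau)P_k(\tau+\frac i2)$.
3. $P_k(\tau)$ is unitary for real $\tau$.

*Proof.* The substitution $e^y=\cot\theta$ gives
$$J_\nu^+=2^a\int_0^{\pi/2}\frac{G\,d\theta}{\sin\theta},\qquad J_\nu^-=2^a\int_0^{\pi/2}\frac{G\,d\theta}{\cos\theta},\tag{2}$$
where $G=(\cos\theta)^{\gamma+i\nu}(\sin\theta)^{\gamma-i\nu}e^{\tau(2\theta-\pi/2)}$.

*Part 1.* By (2), $|J^\pm_\nu|\lesssim\langle\tau\rangle^{-\gamma}e^{\pi|\operatorname{Re}\tau|/2}$ in horizontal strips. Stirling's formula then gives the bound on $P_k$. The substitution $u=(1-e^{2i\theta})/2$ in Euler's beta integral gives
$$\int_0^{\pi/2}e^{i(z+w)\theta}\sin^{z-1}\theta\,\cos^{w-1}\theta\,d\theta=e^{i\pi z/2}\,\mathrm B(z,w).$$
Taking $z=\gamma-i\nu$ and $w=\gamma+1+i\nu$ shows that $J^+_\nu(ia)\ne0$. The same holds for $-\nu$, so both columns of the residue are nonzero.

*Part 2.* Put $\zeta=(\gamma+i\nu)/k$, so that $k=\zeta(\gamma-i\nu)$. Replacing $\tau$ by $\tau\mp i/2$ multiplies $G$ by $e^{\pm i(\pi/4-\theta)}$. Hence $v_\nu(\tau-\frac i2)-A_\nu(\tau)v_\nu(\tau+\frac i2)$ is a scalar multiple of the integral over $(0,\pi/2)$ of
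$$G\,\big[i(\gamma+i\tau)e^{-i\theta}-A_\nu(\tau)e^{i\theta}\big]\begin{pmatrix}1/\sin\theta\\-i\zeta/\cos\theta\end{pmatrix}.$$
Multiplying out, this equals
$$iG\,\big[(\gamma-i\nu)\cot\theta-(\gamma+i\nu)\tan\theta+2\tau\big]\binom1\zeta=i\,\partial_\theta G\,\binom1\zeta .$$
Since $\gamma>0$, $G$ vanishes at both endpoints and the integral is zero. This proves the identity for the first column. The second follows from $\sigma_1A_{-\nu}\sigma_1=-A_\nu$.

*Part 3.* The function $Z(\tau)=P_k(\bar\tau)^*P_k(\tau)$ is holomorphic for $|\operatorname{Im}\tau|<a$, and is bounded for $|\operatorname{Im}\tau|\le\frac12$ by part 1. For real $\tau$ the matrix $A_\nu(\tau)$ is Hermitian, so part 2 gives
$$Z(\tau-\tfrac i2)\sigma_3=P_k(\tau+\tfrac i2)^*A_\nu(\tau)P_k(\tau+\tfrac i2)=\sigma_3Z(\tau+\tfrac i2).$$
Thus $Z$ extends to a bounded entire function. It is therefore constant and commutes with $\sigma_3$, so it is diagonal. As $\tau\to-\infty$, (2) and Stirling's formula give
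$$|J_\nu^+|\sim\sqrt2\,|\Gamma(\gamma-i\nu)|\,|\tau|^{-\gamma}e^{\pi|\tau|/2},\qquad J^-_\nu=o(J^+_\nu),\qquad|\Gamma(a+i\tau)|\sim\sqrt{2\pi}\,|\tau|^\gamma e^{-\pi|\tau|/2}.$$
Hence $|v_{\pm\nu}(\tau)|\to1$, and $Z=1$. ∎

The Fourier transform will contribute the factors
$$\Lambda_b(\tau)=2^{-i\tau}\,\frac{\Gamma((b-i\tau)/2)}{\Gamma((b+i\tau)/2)},\qquad b=k+\tfrac12\ \text{ or }\ b=k+\tfrac32 .$$
Write $\Sigma_\varepsilon=\{\lambda\ne0:|\arg\lambda|<\varepsilon\}$.

**Lemma 5.** Let $\beta\in(-a_\nu,a_\nu)$, and let $\mathfrak m(k,\tau)$ be an entry of $\Lambda_b(\tau)P_k(\tau)$. There are $k_0<\kappa$ and $\varepsilon>0$ such that the two functions
$$(\lambda_1,\lambda_2)\mapsto\mathfrak m(k_0+\lambda_1,\ \pm\lambda_2+i\beta)$$
are bounded and holomorphic on $\Sigma_\varepsilon\times\Sigma_\varepsilon$.

*Proof.* Choose $k_0\in(|\nu|,\kappa)$ so that $a_*:=\frac12+\sqrt{k_0^2-\nu^2}>|\beta|$. Put
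$$k=k_0+\lambda_1,\quad\tau_0=\pm\lambda_2,\quad\tau=\tau_0+i\beta,\quad z_\pm=a\pm i\tau_0,\quad R=|a|+|\tau_0|.$$
We have $\gamma^2=k_0^2-\nu^2+2k_0\lambda_1+\lambda_1^2$. So for small $\varepsilon$, $\operatorname{Re}a\ge a_*$ and $|\arg a|<\varepsilon$. Also $b-a$ and $(\gamma\pm i\nu)/k$ are bounded.

The numbers $a-\beta$ and $b\pm\beta$ have argument $O(\varepsilon)$ and modulus comparable to $|a|$. Therefore $z_\pm$, $a+i\tau$ and $b\pm i\tau$ have modulus comparable to $R$ and lie in $\Sigma_{2\pi/3}$. No pole is met, which proves holomorphy.

*The Gamma factors.* We use Stirling's formula in the form
$$|\Gamma(z+c)|\asymp|z|^{\operatorname{Re}c-1/2}\,|(z/e)^z|.$$
It holds when $c$ is bounded and $z$, $z+c$ lie in $\Sigma_{2\pi/3}$, away from $0$. It gives
$$|\Lambda_b(\tau)|\asymp R^\beta\,\big|(z_-/e)^{z_-/2}(z_+/e)^{-z_+/2}\big|,$$
$$|\Gamma(a+i\tau)|\asymp R^{-\beta-1/2}\,|(z_+/e)^{z_+}|,\qquad|\Gamma(\gamma\mp i\nu)|\asymp|a|^{-1}|(a/e)^a|.$$
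Consequently
$$\Big|\frac{\Lambda_b(\tau)\Gamma(a+i\tau)}{\Gamma(\gamma\mp i\nu)}\Big|\asymp|a|\,R^{-1/2}\,\big|z_+^{z_+/2}z_-^{z_-/2}a^{-a}\big|.\tag{3}$$

*The integrals.* The phase $\Phi(y)=-a\log\cosh y-\tau_0\operatorname{gd}y$ is holomorphic for $|\operatorname{Im}y|<\pi/2$. It has a critical point $y_0$ with $\sinh y_0=-\tau_0/a$. Since $\pm\tau_0/a\in\Sigma_{2\varepsilon}$,
$$|\operatorname{Im}y_0|\le2\varepsilon,\qquad e^{|\operatorname{Re}y_0|}\asymp R/|a| .$$
Moreover $z_\pm=a\cosh y_0\;e^{\mp i\operatorname{gd}y_0}$. Hence, first for real parameters and then by analytic continuation,
$$z_+^{z_+/2}z_-^{z_-/2}a^{-a}=e^{-\Phi(y_0)}.\tag{4}$$

For real $h$,
$$\Phi'(y_0+h)=-2a\sinh(h/2)\,\frac{\cosh(y_0+h/2)}{\cosh(y_0+h)}.$$
On this line $\cosh y=(1+O(\varepsilon))\cosh(\operatorname{Re}y)$. For real $u$ we have $\cosh(u+h/2)\ge e^{-|h|/2}\cosh(u+h)$. Thus
$$\operatorname{sgn}(h)\operatorname{Re}\Phi'(y_0+h)\le-(1-C\varepsilon)|a|(1-e^{-|h|}).$$
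Integrating,
$$\operatorname{Re}\big(\Phi(y_0+h)-\Phi(y_0)\big)\le-(1-C\varepsilon)|a|\,\Psi(h),$$
where $\Psi(h)=|h|-1+e^{-|h|}\asymp\min(h^2,|h|)$.

Take $\varepsilon$ so small that $(1-C\varepsilon)a_*>\frac12$. Since $\operatorname{Re}a>\frac12$, we may move the contour in $J^\pm_\nu$ to $y_0+\mathbb R$. The factors $e^{-i\beta\operatorname{gd}y}$ and $e^{i\nu y}$ are uniformly bounded there. Using $|h|\le\Psi(h)+1$, we get
$$|J^\pm_\nu(\tau)|\lesssim|e^{\Phi(y_0)}|\Big(\frac R{|a|}\Big)^{1/2}\int_{\mathbb R}e^{-c|a|\Psi(h)}dh\lesssim|e^{\Phi(y_0)}|\,\frac{R^{1/2}}{|a|}.$$
The same holds for $-\nu$. Multiplying by (3) and using (4) gives $|\mathfrak m|\lesssim1$. ∎

## 3. Proof of Theorem 2

### Partial waves

Write $x=r\omega$ and $\alpha_\omega=\alpha\cdot\omega$, and put
$$K=\kappa-\sum_{1\le j<l\le d}\alpha_j\alpha_l(x_j\partial_l-x_l\partial_j).$$
Then $\alpha\cdot\nabla=\alpha_\omega(\partial_r+(\kappa-K)/r)$. We use the following standard facts (see [DR, Appendix B]).

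- $K$ is self-adjoint on $L^2(S^{d-1};\mathbb C^n)$ and anticommutes with $\alpha_\omega$.
- $(K-\frac12)^2=-\Delta_{S^{d-1}}+(\kappa-\frac12)^2$.
- The eigenvalues of $K$ are $\pm k$, where $k=\kappa+\ell$ and $\ell\in\mathbb N_0$. If $KY=kY$, then $Y$ and $\alpha_\omega Y$ are spherical harmonics of degrees $\ell$ and $\ell+1$.

Let $Y$ run through orthonormal bases of the positive eigenspaces. Then $L^2(\mathbb R^d;\mathbb C^n)$ is the orthogonal sum of the *channels*
$$r^{-\kappa}\Big(u_1(r)\frac{1+\alpha_\omega}{\sqrt2}Y+u_2(r)\frac{1-\alpha_\omega}{\sqrt2}Y\Big),\qquad u\in L^2(\mathbb R_+;\mathbb C^2).$$
We identify such a function with $u$. In a channel, $\alpha_\omega$, $\operatorname{sgn}K$ and $|K|$ act as $\sigma_3$, $\sigma_1$ and $k$. The differential operator $H_\nu$ acts as $h_k=-i\sigma_3\partial_r-(k\sigma_2+\nu)/r$, so
$$h_k(r^{-i\tau}c)=r^{-1-i\tau}A_\nu(\tau)c\qquad(c\in\mathbb C^2).\tag{5}$$
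With $\rho=|\xi|$, the operator $\mathcal FH_0\mathcal F^{-1}=\alpha\cdot\xi$ acts as $\rho\sigma_3$.

Let $\tilde u(\tau)=(2\pi)^{-1/2}\int_0^\infty r^{-1/2-i\tau}u(r)\,dr$ be the unitary Mellin transform. The classical formula for the Fourier transform of a homogeneous function times a spherical harmonic gives
$$\widetilde{\mathcal Fu}(\tau)=(-i)^\ell F_k(\tau)\tilde u(-\tau),\qquad F_k=\Lambda_{k+1/2}\frac{1+\sigma_1}2-i\Lambda_{k+3/2}\frac{1-\sigma_1}2 .$$

### The intertwiner

In each channel define
$$T_kg(r)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}r^{-1/2-i\tau}P_k(\tau)\tilde g(\tau)\,d\tau,\qquad\Omega=i^\ell\,T_k\mathcal F.$$
By Lemma 4, $\Omega$ is unitary. Both $\Omega$ and its Fourier conjugate are Mellin multipliers:
$$\Omega\ \text{ has symbol }(P_kF_k)(-\tau),\qquad\mathcal F\Omega\mathcal F^{-1}\ \text{ has symbol }(F_kP_k)(\tau).\tag{6}$$

For any number of centres, $H_C$ is symmetric on $\mathcal D$. Indeed, for $f,g\in\mathcal D$ and real $\eta\in C_c^\infty(\mathbb R^d\setminus\{c_j\})$, integration by parts gives
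$$|\langle H_Cf,\eta g\rangle-\langle\eta f,H_Cg\rangle|\le\int|\nabla\eta|\,|f|\,|g|.$$
Choose cutoffs $\eta_\epsilon\to1$ with $|\nabla\eta_\epsilon|\lesssim\epsilon+\sum_j|x-c_j|^{-1}\mathbf 1_{|x-c_j|<\epsilon}$. The right side then tends to zero.

Now let $g\in C_c^\infty(\mathbb R_+;\mathbb C^2)$. Then $\tilde g$ is entire and rapidly decreasing in strips, and $\widetilde{\rho g}(\tau)=\tilde g(\tau+i)$. Since $a>\frac12$, we can shift the contour:
$$T_kg(r)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}r^{-i\tau}P_k(\tau+\tfrac i2)\,\tilde g(\tau+\tfrac i2)\,d\tau .$$
So $T_kg$ is smooth for $r>0$, and $r^{-1/2}T_kg\in L^2$ by Plancherel's theorem. By (5), Lemma 4(2) and a second contour shift,
$$h_kT_kg=\frac1{\sqrt{2\pi}}\int_{\mathbb R}r^{-1-i\tau}P_k(\tau-\tfrac i2)\sigma_3\,\tilde g(\tau+\tfrac i2)\,d\tau=T_k(\rho\sigma_3g).$$
Finite sums of such $g$ form a core for $\alpha\cdot\xi$. The closed symmetric operator $H_\nu$ therefore extends the self-adjoint operator $\Omega H_0\Omega^*$, and so equals it.

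### The $L^p$ bounds

Fix $1<p<\infty$. We use two known theorems.

- *Spherical multipliers* [St, BC]. Suppose $|\phi(0)|\le C_0$ and $|\phi^{(j)}(\lambda)|\le C_j\lambda^{-j}$ for $\lambda\ge1$ and all $j\ge0$. Then multiplying harmonics of degree $\ell$ by $\phi(\ell)$ is bounded on $L^p(S^{d-1})$, with norm controlled by finitely many $C_j$.
- *Joint calculus* [LLM], due to Albrecht for $L^p$ spaces. Let $A_1,A_2$ be sectorial operators on an $L^p$ space with commuting resolvents, each with a bounded $H^\infty(\Sigma_\theta)$ calculus. Then $\phi(A_1,A_2)$ is bounded for every $\phi\in H^\infty(\Sigma_\varepsilon\times\Sigma_\varepsilon)$ with $\varepsilon>\theta$.

Up to a smoothing operator, $\operatorname{sgn}K$ equals $(K-\frac12)|K-\frac12|^{-1}$. It is thus a pseudodifferential operator of order zero, and is bounded on $L^p(S^{d-1})$.

On harmonics of degree $\ell$, the operator $|K|$ equals $\ell+\kappa$ where $K>0$, and $\ell-1+\kappa$ where $K<0$. By Cauchy's estimates and the first theorem, $A_1=|K|-k_0$ has a bounded $H^\infty(\Sigma_\theta)$ calculus for every $\theta>0$ and $k_0<\kappa$.

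Work on $L^p(\mathbb R_y\times S^{d-1};\mathbb C^n)$, and write $D_y=-i\partial_y$. By Mikhlin's theorem, $A_2=|D_y|$ also has such a calculus, and the projections $\mathbf 1_{\pm D_y>0}$ are bounded. The second theorem and Lemma 5 now show that
$$\mathfrak m(|K|,\pm D_y+i\beta)\ \text{ is bounded on }L^p(\mathbb R\times S^{d-1})\quad\text{for }|\beta|<a_\nu.\tag{7}$$

Write $f(r\omega)=r^{-d/2}f^\sharp(\log r,\omega)$. The Mellin transform becomes the Fourier transform in $y=\log r$, and
$$\||x|^sf\|_p=\|e^{\beta y}f^\sharp\|_{L^p(\mathbb R\times S^{d-1})},\qquad\beta=s+\frac dp-\frac d2 .$$
In each channel the symbols (6) are holomorphic and polynomially bounded on closed substrips of $|\operatorname{Im}\tau|<a_\nu$. On finite sums of $C_c^\infty$ channel functions, a contour shift therefore shows that conjugation by $e^{\beta y}$ replaces $\tau$ by $\tau+i\beta$.

Expand each symbol in the basis $1,\sigma_1,\sigma_3,\sigma_1\sigma_3$. These matrices represent the $L^p$-bounded operators $1$, $\operatorname{sgn}K$, $\alpha_\omega$ and $(\operatorname{sgn}K)\alpha_\omega$. The coefficients are fixed linear combinations of the functions $\mathfrak m(k,\pm\tau)$.

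By (7) and density, $\Omega$ and $\mathcal F\Omega\mathcal F^{-1}$ are bounded for the norm $\||x|^sf\|_p$. The bounds for their adjoints follow by duality, since $(p,s)\mapsto(p',-s)$ changes $\beta$ to $-\beta$. ∎

## 4. The propagator and finite speed of propagation

Let $\eta$ be smooth and bounded, with bounded gradient. Suppose $H_C=H_0+V_C$ and $H_C'=H_0+V'_C$ have the same centres and charges in a neighbourhood of $\operatorname{supp}\eta$. Then $\eta$ maps the domain of $H_C'$ into that of $H_C$, and
$$H_C\eta-\eta H_C'=\eta(V_C-V_C')-i\alpha\cdot\nabla\eta .\tag{8}$$
This is immediate on the domains $\mathcal D$. It passes to the closures because the right side is bounded.

Let $H^{(0)}=H_0$ and $H^{(j)}=H_0-\nu_j/|x-c_j|$. These are self-adjoint by §3. Take a smooth partition of unity $1=\sum_{j=0}^N\eta_j$ in which $\eta_1,\dots,\eta_N$ have disjoint compact supports and $\eta_j=1$ near $c_j$. By (8),
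$$(H_C-i\lambda)\sum_j\eta_j(H^{(j)}-i\lambda)^{-1}=1+O(|\lambda|^{-1})\qquad(\lambda\to\pm\infty).$$
So $H_C-i\lambda$ is onto for large $|\lambda|$, and $H_C$ is self-adjoint. For a bounded continuous Hermitian potential $V(t,x)$, the Dyson series gives a unitary propagator for $H_C+V$.

**Lemma 6.** For these propagators, supports spread with speed at most one. Suppose the total potentials of two of them agree, for all times, on the $3\delta$-neighbourhood of $\operatorname{supp}f$. Then the two solutions with datum $f$ at time $t'$ agree for $|t-t'|\le\delta$.

*Proof.* Let $\psi,\psi'$ be solutions whose data at time $t'$ agree on a ball $B(x_0,R)$, and suppose the total potentials also agree there. For $t\ge t'$ put $\eta=\phi(|x-x_0|+t-t')$. Here $\phi$ is smooth and nonincreasing, equals $1$ up to $R-2\epsilon$, and vanishes from $R-\epsilon$ on.

For $t-t'<R-2\epsilon$, (8) shows that $w=\eta(\psi-\psi')$ is a mild solution of
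$$i\partial_tw=(H_C+V)w+i(\partial_t\eta+\alpha\cdot\nabla\eta)(\psi-\psi').$$
To justify the product rule, regard the bounded potential terms as forcing terms, and approximate the data and forcing terms by elements of the operator domains.

The matrix $\eta(\partial_t\eta+\alpha\cdot\nabla\eta)$ is nonpositive. Hence $\|w\|_2$ is nonincreasing and $w=0$. Letting $\epsilon\to0$, and arguing likewise for $t\le t'$, we get $\psi(t)=\psi'(t)$ on $B(x_0,R-|t-t'|)$.

Taking $\psi'=0$ proves the first assertion. For the second, take $R=2\delta$ and any $x_0$ within distance $\delta$ of $\operatorname{supp}f$. ∎

Now let $V=m\alpha_0+Q+L$, and cut it off smoothly outside a large ball. By Lemma 6, the solution with compactly supported data is independent of the cutoff once the ball is large enough. This defines a strongly continuous unitary propagator for $H_C+V$, which again satisfies Lemma 6. Finally, $U$ is obtained by adding $S(t)$ through the Dyson series.

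## 5. One centre

**Proposition 7.** Let $0<|\nu|<\kappa$, $1\le p\le\infty$ and $\beta=s+d/p-d/2$. The estimates
$$\|e^{-itH_\nu}f\|_{\mathcal FL^p_s}\le C_R\|f\|_{\mathcal FL^p_s}\qquad(f\in L^2,\ \operatorname{supp}f\subset B(0,R),\ |t|\le R)\tag{9}$$
hold for all $R$ if and only if $1<p<\infty$ and $|\beta|<a_\nu$.

*Proof of sufficiency.* The free flow preserves $|\hat f(\xi)|$ pointwise. So Theorem 2 gives (9) with $|\xi|^s$ in place of $\langle\xi\rangle^s$. By Lemma 6, it remains to show that the two norms are equivalent on functions supported in a fixed ball.

Since $|\beta|<d/2$, we have $-d/p<s<d/p'$. The weights are comparable for $|\xi|\ge1$. Because $s>-d/p$, the contribution of $|\xi|\le1$ to either norm is at most $C\sup_{|\xi|\le1}|\hat f|$.

To bound this supremum by either norm, write $f=\phi f$ with a fixed $\phi\in C_c^\infty$. Then apply Hölder's inequality to $\hat\phi*\hat f$, using $s<d/p'$.

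*Proof of necessity.* Suppose (9) holds. If $\phi\in C_c^\infty$ equals $1$ on $B(0,2R)$, then for $f,t$ as in (9) and Schwartz $g$,
$$\langle e^{-itH_\nu}f,g\rangle=\langle f,e^{itH_\nu}\phi g\rangle .$$
Hence (9) also holds for $(p',-s)$. It therefore suffices to exclude two cases.

**Case A: $p=1$, with any $s$.** We use the classical eikonal approximation. Choose a unit spinor $\mathbf e$ with $\alpha_1\mathbf e=\mathbf e$. For scalar $f$ put
$$w(t,x)=\exp\Big(i\nu\int_0^t\frac{dt'}{|x-t'e_1|}\Big)f(x-te_1).$$
Then $(\partial_t+\partial_1)w=i\nu w/|x|$ off the $x_1$-axis.

Suppose first that $f\in C_c^\infty$ is supported off this axis, and set
$$\psi_\lambda=e^{i\lambda(x_1-t)}\Big(w\,\mathbf e-\frac i{2\lambda}\sum_{j\ge2}(\partial_jw)\,\alpha_j\mathbf e\Big).$$
We have $(1-\alpha_1)\mathbf e=0$ and $(1-\alpha_1)\alpha_j\mathbf e=2\alpha_j\mathbf e$ for $j\ge2$. So the terms of orders $\lambda$ and $1$ in $(i\partial_t-H_\nu)\psi_\lambda$ cancel, leaving an error $O(\lambda^{-1})$ in $L^2$. Duhamel's formula gives
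$$g_\lambda:=e^{-i\lambda(x_1-1)}e^{-iH_\nu}\big(e^{i\lambda x_1}f\,\mathbf e\big)\longrightarrow w(1,\cdot)\,\mathbf e\quad\text{in }L^2\quad(\lambda\to\infty).$$
By density and unitarity, this holds for every $f\in L^2$.

Now take $f\in C_c^\infty$ equal to $1$ on $B(0,2)$. By (9) and Peetre's inequality,
$$\int\lambda^{-s}\langle\xi+\lambda e_1\rangle^s|\hat g_\lambda|\,d\xi\lesssim\int\lambda^{-s}\langle\xi+\lambda e_1\rangle^s|\hat f|\,d\xi\lesssim1 .$$
Fatou's lemma gives $w(1,\cdot)\in\mathcal FL^1$. So $w(1,\cdot)$ extends continuously across the axis. However, for small $\epsilon>0$,
$$w\big(1,\tfrac12e_1+\epsilon e_2\big)=\exp\Big(2i\nu\operatorname{arsinh}\frac1{2\epsilon}\Big),$$
which has no limit as $\epsilon\to0$. This is a contradiction.

**Case B: $1<p<\infty$ and $\beta\ge a_\nu$.** Work in a channel with $k=\kappa$, so that $a=a_\nu$. Take a nonzero $f\in C_c^\infty(\mathbb R^d\setminus\{0\})$ in this channel, and put
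$$g=\mathcal F\Omega^*f,\qquad g_t=e^{-it\rho\sigma_3}g,\qquad u_t=\mathcal Fe^{-itH_\nu}f .$$
The function $f$ lies in the domain of every power of $H_\nu$, so $\rho^jg\in L^2$ for all $j\ge0$. Thus $\tilde g_t$ is holomorphic for $\operatorname{Im}\tau>0$. By (6) and the weighted bounds of §3 with exponent $2$,
$$\tilde u_t(\tau)=F_k(\tau)P_k(\tau)\tilde g_t(\tau)\qquad(0<\operatorname{Im}\tau<a).\tag{10}$$

For each real $t$, (9) implies $\int_1^\infty|\rho^{\beta+1/2}u_t|^p\,d\rho/\rho<\infty$. Since $\beta\ge a$, Hölder's inequality gives, as $\epsilon\downarrow0$,
$$|\tilde u_t(i(a-\epsilon))|\lesssim1+\int_1^\infty\rho^{a-\epsilon+1/2}|u_t|\,\frac{d\rho}\rho\lesssim\epsilon^{-1/p'}=o(\epsilon^{-1}).$$
So the right side of (10) has zero residue at $ia$.

Because $\nu\ne0$, we have $k+\frac12>a$. Hence both factors $\Lambda_b(ia)$ are finite and nonzero, and $F_k(ia)$ is invertible. Let $\mathbf r_1,\mathbf r_2$ be the columns of the residue of $P_k$ at $ia$, and write $g=(g^{(1)},g^{(2)})$. We obtain
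$$\int_0^\infty\rho^\gamma\big(e^{-it\rho}g^{(1)}(\rho)\,\mathbf r_1+e^{it\rho}g^{(2)}(\rho)\,\mathbf r_2\big)\,d\rho=0\qquad(t\in\mathbb R).\tag{11}$$
The left side is the Fourier transform of an integrable function on $\mathbb R$, with the two terms coming from opposite half-lines. By Lemma 4, $\mathbf r_1$ and $\mathbf r_2$ are nonzero. Hence $g=0$, a contradiction. ∎

**Proof of Corollary 3.** Suppose $d/2-d/p<a_\nu$. Then $0\le s<a_\nu$. By Theorem 2, $\Omega$ is bounded on $L^p$ and $\Omega^*$ is bounded on $\dot H^s$. We have
$$e^{-itH_\nu}=\Omega\sum_\pm e^{\mp it\sqrt{-\Delta}}\,\mathbf 1_{\pm H_0>0}\,\Omega^*,$$
so the estimate follows from the free wave Strichartz estimates [KT].

Conversely, suppose $d/2-d/p\ge a_\nu$ and the estimate holds. Take $f$ as in Case B. Then $\psi_t=e^{-itH_\nu}f$ lies in $L^p$ for almost every $t$, and
$$\tilde\psi_t(-\tau)=P_k(\tau)\tilde g_t(\tau)\qquad(0<\operatorname{Im}\tau<a).$$
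For these $t$, Hölder's inequality on $0<r<1$ bounds the left side by $O(\epsilon^{-1/p'})$ at $\tau=i(a-\epsilon)$. So (11) holds for almost every $t$, which gives the same contradiction. ∎

## 6. Proof of Theorem 1

### Preliminary facts

Fix $\chi\in C_c^\infty$ whose translates $\chi_z=\chi(\cdot-z)$, $z\in\mathbb Z^d$, sum to $1$. The norm of $X$ is equivalent to the mixed $\ell^q_z$, $L^p_\xi$ norm, taken in the corresponding order, of
$$\langle z\rangle^\mu\langle\xi\rangle^s\,|\widehat{\chi_zf}(\xi)|.$$
To see this, take a real window $g\in C_c^\infty$ equal to $1$ on a large ball. Then
$$|V_gf(x,\cdot)|\lesssim\sum_{|z-x|\le C}|\hat g|*|\widehat{\chi_zf}|,\qquad|\widehat{\chi_zf}|\lesssim|\hat\chi|*|V_gf(x,\cdot)|\quad(x\in z+[0,1]^d).$$

In particular, the norms of $X$ and $\mathcal FL^p_s$ are equivalent on functions supported in a fixed ball. Also, multiplication by a smooth function with bounded derivatives of all orders $\ge0$ is bounded on $X$.

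Allow $\|f\|_X$ to be infinite on $L^2$. It is lower semicontinuous there by Fatou's lemma, and it obeys Minkowski's inequality for $L^2$-valued integrals. By cutting off and mollifying, every $f\in L^2$ is an $L^2$ limit of functions $f_j\in C_c^\infty$ with $\|f_j\|_X\lesssim\|f\|_X$. So for an $L^2$-bounded operator, an $X$-estimate on $C_c^\infty$ extends to all of $L^2$.

Estimating the Dyson series term by term now gives the following principle.

> **(P)** The validity of (1) is unchanged if we add to $H(t)$ a family of operators that is strongly continuous on $L^2$ and uniformly bounded for the norm of $X$.

In particular, we may assume $S=0$ when deciding whether (1) holds.

### Part (a)

Let $V=m\alpha_0+Q+L$ and $\psi_z(t)=U(t,t')\chi_zf$. By Lemma 6 there is a real $\phi\in C_c^\infty$, independent of $z,t,t'$, with $\phi(\cdot-z)=1$ near $\operatorname{supp}\psi_z(t)$. Put
$$\xi_z(t)=\int_{t'}^t\nabla Q(t'',z)\,dt'',$$
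$$E_z(t,x)=\phi(x-z)\big[V(t,x)-V(t,z)-\nabla Q(t,z)\cdot(x-z)\big].$$
By (H2) and Taylor's formula, each $x$-derivative of $E_z$ is bounded uniformly in $z$ and $t$. Hence
$$|\hat E_z(t,\xi)|\le h(\xi):=C\langle\xi\rangle^{-|s|-d-1}.$$

The function $w_z=e^{i\xi_z(t)\cdot(x-z)}\psi_z$ solves
$$i\partial_tw_z=\big[H_0-\alpha\cdot\xi_z(t)+V(t,z)\big]w_z+E_zw_z .$$
The bracket is a Hermitian Fourier multiplier, so its propagator preserves the modulus of the Fourier transform pointwise. The Dyson series in $E_z$ therefore gives
$$|\hat w_z(t)|\le\pi_h*|\widehat{\chi_zf}|,\qquad\pi_h=\delta_0+\sum_{j\ge1}\frac{|I|^j}{j!}\,h^{*j}.$$
The positive measure $\pi_h$ satisfies $\int\langle\xi\rangle^{|s|}d\pi_h<\infty$. Summing over $z$ and using the supports,
$$|\mathcal F(\chi_{z'}U(t,t')f)(\xi)|\lesssim\sum_{|z-z'|\le C}\big(|\hat\chi|*\pi_h*|\widehat{\chi_zf}|\big)(\xi+\xi_z(t)).$$

If $Q=0$, the shifts $\xi_z$ vanish. Minkowski's and Young's inequalities then give (1) for either order of the norms. Otherwise, by (H4), $s=0$ and the $L^p_\xi$ norm is taken first. The shifts then have no effect, and (1) follows again.

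### Part (b)

Choose $0<\delta\le|I|$ so that the balls $B(c_j,9\delta)$ are disjoint. By (P), we may subtract a Hermitian potential that is smooth and compactly supported in $x$. We do this so that the total potential, including the mass term, equals $-\nu_j/|x-c_j|$ on $B(c_j,8\delta)$.

*Sufficiency.* Take a smooth partition of unity $1=\eta_0+\dots+\eta_N$. For $j\ge1$, let $\eta_j$ be supported in $B(c_j,5\delta)$ and equal to $1$ on $B(c_j,4\delta)$. Let $U_{\rm reg}$ be the propagator obtained by smoothing the Coulomb terms inside the balls $B(c_j,\delta)$. By Lemma 6, for $|t-t'|\le\delta$,
$$U(t,t')f=U_{\rm reg}(t,t')\eta_0f+\sum_{j=1}^Ne^{-i(t-t')H^{(j)}}\eta_jf .$$
Part (a) bounds the first term in $X$. The other terms are supported in fixed balls, so Proposition 7 bounds them when $1<p<\infty$ and $|s+d/p-d/2|<\min_ja_{\nu_j}$. Finitely many time steps give (1).

*Necessity.* Suppose (1) holds, and fix $j$. For $f$ supported in $B(c_j,\delta)$ and $|t-t'|\le\delta$, Lemma 6 gives $U(t,t')f=e^{-i(t-t')H^{(j)}}f$. So (9) holds for $\nu=\nu_j$ and $R=\delta$.

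The operator $H_{\nu_j}$ is homogeneous under dilations, and each dilation is bounded on $\mathcal FL^p_s$. Hence (9) holds for every $R$. Proposition 7 gives $1<p<\infty$ and $|s+d/p-d/2|<a_{\nu_j}$.

### Strong continuity

Assume (1) holds. First let $S=0$ and $f\in C_c^\infty$. The functions $U(t,t')f$ are supported in a fixed ball. By Lemma 6 they do not change if $V$ is cut off outside a larger ball, and then $Q$ can be absorbed into $L$.

The condition on $s$ is open, so these functions are bounded in $\mathcal FL^p_{s+\epsilon}$ for some $\epsilon>0$. Mollification shows that they belong to $X_0$.

By $L^2$ continuity and the support bound, their Fourier transforms depend continuously on $(t,t')$ in the uniform norm. Their tails in the $\mathcal FL^p_s$ norm are uniformly small. Hence $(t,t')\mapsto U(t,t')f$ is continuous in $X_0$, and density extends this to all $f\in X_0$.

Finally, by (H3), the Dyson series that restores $S(t)$ has strongly continuous terms and converges in operator norm on $X_0$, uniformly in $t,t'$. ∎
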